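\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\newcommand{\Ot}{\widetilde O}
\newcommand{\Omt}{\widetilde\Omega}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}
\newcommand{\hub}{\mathsf{hub}}
\newcommand{\cp}{\mathsf p}
\newcommand{\ch}{\mathsf h}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\dyes}{\mathcal D_{\mathrm{YES}}}
\newcommand{\dno}{\mathcal D_{\mathrm{NO}}}

\title{Tight Bounds for Approximating Matching Size\\ with Non-Adaptive Queries}
\author{Claude}
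\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider algorithms that estimate the maximum matching size of an $n$-vertex graph from adjacency list queries that are all chosen before any answer is seen. Shah (2026) proved that an $\alpha$-approximation needs $\Omt((n/\alpha)^{3/2})$ such queries when $\alpha$ is below $n^{1/3}$, gave an algorithm with $\Ot((n/\alpha)^2)$ queries, and asked for the right answer.

We determine the query complexity up to polylogarithmic factors, for every $1\le\alpha\le n$. It is
\[
\widetilde\Theta\Big(n+\frac{n^{5/3}}{\alpha^2}+\frac{n^2}{\alpha^4}\Big).
\]
Thus even a polylogarithmic approximation needs $\Omt(n^2)$ non-adaptive queries, whereas $\Ot(n)$ adaptive queries give a constant factor. With $\Ot(n)$ non-adaptive queries one can get an $n^{1/3}$-approximation, and this exponent is optimal. The lower bound holds for simple bipartite graphs, and the algorithm works on all simple graphs.
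\end{abstract}

\tableofcontents

\section{Introduction}

A \textbf{matching} is a set of pairwise disjoint edges. The size of a largest matching is a basic graph parameter, and a greedy pass over the edges finds it to within a factor of two. On a very large graph even one pass may be too expensive. A \emph{sublinear-time} algorithm instead inspects a small part of the input and returns an estimate.

The best such algorithms explore the graph, choosing each query in light of earlier answers. This paper determines what is possible when all queries have to be submitted in a single batch.

\subsection{Prior Work}

In the \emph{adjacency list model}, a query asks for the degree of a vertex or for a specified entry of its list of neighbors. Parnas and Ron \cite{PR07} began the study of matching size in this model and showed that a constant-factor estimate needs $\Omega(n)$ queries. Behnezhad \cite{Beh21} obtained a $(2+\varepsilon)$-approximation in $\Ot(n)$ time.\footnote{The symbols $\Ot$, $\Omt$ and $\widetilde\Theta$ hide a fixed power of $\log n$, independent of the approximation factor.} Behnezhad, Roghani and Rubinstein proved superlinear lower bounds for finer estimates \cite{BRR23}, which approach $n^2$ as the additive error $\varepsilon n$ shrinks \cite{BRR24}. Cohen and Roghani \cite{CR26} recently obtained optimal bounds in terms of the maximum degree for bipartite graphs. All of this work concerns adaptive algorithms.

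Shah \cite{Sha26} introduced the non-adaptive version of the problem and proved the best previous bounds that we know of. For constant $\delta<1/3$, an $n^\delta$-approximation needs $\Omt(n^{1.5-1.5\delta})$ non-adaptive queries on bipartite multigraphs. On the other side, $\Ot(n^{2-2\delta})$ queries suffice.\footnote{We quote this bound for $\delta\le 1/2$. Without a promise that the graph has an edge, every multiplicative estimate costs $\Omega(n)$ queries; see the proof of Theorem~\ref{thm:lb}.} For constant factors this leaves the complexity between $n^{1.5}$ and $n^2$. For $\Ot(n)$ queries it leaves the best factor between $n^{1/3}$ and $n^{1/2}$. The first open problem of \cite{Sha26} is to close the gap:
\begin{quote}
\emph{What is the optimal trade-off between the approximation factor and the number of non-adaptive adjacency list queries?}
\end{quote}

\subsection{Our Contributions}

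We answer this question for every approximation factor. Our first result is a stronger lower bound, which also needs no parallel edges.

\begin{theorem}\label{thm:lb}
Let $1\le\alpha\le n$. Suppose that a randomized non-adaptive algorithm returns, on every simple bipartite graph with $n$ vertices, an $\alpha$-approximation to the maximum matching size with probability at least $2/3$. Then it makes $\Omt(n+n^{5/3}/\alpha^2+n^2/\alpha^4)$ adjacency list queries.
\end{theorem}

Our second result is an algorithm that meets this bound.

\begin{theorem}\label{thm:ub}
Let $1\le\alpha\le n$. There is a randomized non-adaptive algorithm that makes $\Ot(n+n^{5/3}/\alpha^2+n^2/\alpha^4)$ adjacency list queries to a simple graph with $n$ vertices and returns an $\alpha$-approximation to the maximum matching size with probability at least $1-1/n$. For $\alpha\ge2$ its running time obeys the same bound.
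\end{theorem}

For $\alpha=n^\delta$, the exponents of $n$ compare as follows.
\begin{center}
\begin{tabular}{c|c|c|c}
Range & Lower bound of \cite{Sha26} & Upper bound of \cite{Sha26} & This paper (tight)\\ \hline
$0\le\delta\le 1/6$ & $3/2-3\delta/2$ & $2-2\delta$ & $2-4\delta$\\
$1/6\le\delta<1/3$ & $3/2-3\delta/2$ & $2-2\delta$ & $5/3-2\delta$\\
$1/3\le\delta\le 1/2$ & -- & $2-2\delta$ & $1$\\
$1/2\le\delta\le 1$ & -- & -- & $1$
\end{tabular}
\end{center}
The lower bound improves by a polynomial factor for every $\delta<1/3$, and the upper bound does so for every $0<\delta<1/2$. Two special cases are worth stating.

\begin{corollary}
A polylogarithmic approximation needs $n^2/\operatorname{polylog}(n)$ non-adaptive queries. An $n^{1/3}$-approximation can be computed with $\Ot(n)$ non-adaptive queries, and for constant $\delta<1/3$ an $n^\delta$-approximation cannot.
\end{corollary}

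The same query bounds hold for the minimum vertex cover size. It equals the matching size on our hard instances, and our algorithm approximates both quantities at once.

\subsection{Technical Overview}

This subsection is informal and ignores logarithmic factors.

\paragraph{Graph construction.}
We want to separate matching size $n$ from matching size $s=n/\alpha$. About $s$ \textbf{dummy} vertices can pad the list of every other vertex to length $s$, so that the edges among the other vertices, the \textbf{core}, are hard to find. Write the query budget as $q=\rho ns$. The algorithm can read a $p$ fraction of the list for at most a $\rho/p$ fraction of the core vertices.

Shah's core has $n$ vertices of degree $1$ and $s$ vertices of degree $\alpha$. Edges join vertices of the same kind in the yes case and of different kinds in the no case. We keep this pattern and call its edges \textbf{inner} edges. To conceal the inner degrees, we add a second layer of padding: $s$ \textbf{hubs} of core degree $\alpha^2$, which raise every other core degree to $\alpha$. Hubs and dummies have lists of length about $s$ and $n$, respectively. Degree queries reveal the dummies, but they do not reveal the hubs.

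\paragraph{The two exponents.}
A typical hub is recognized with probability about $\rho\alpha^2$. Reading a $p$ fraction of a list therefore yields about $p\rho\alpha^3$ core neighbors whose status is known. To learn the inner degree of a vertex, this number has to be large. That is impossible when $\rho\ll\alpha^{-3}$, which means $q\ll n^2/\alpha^4$. For larger $\rho$, the inner degree can be learned for a $\rho^2\alpha^3$ fraction of the vertices. About $\rho n$ inner edges are seen, so none of them joins two such vertices when $n\rho^3\alpha^3\ll1$, which means $q\ll n^{5/3}/\alpha^2$.

\paragraph{Coupling argument.}
The algorithm can also combine a little information from each of many vertices. To defeat this, we replace the two inner degrees by two lists of weights whose first $K=\operatorname{polylog}(n)$ power sums agree. After the uninformative edges are hidden, each observed inner component has a side on which only these power sums matter. Exchanging the two lists on that side turns the yes case into the no case and preserves the likelihood exactly.

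\paragraph{The algorithm.}
The same numbers guide the upper bound. A greedy matching on sampled edges reduces the maximum degree to $1/\rho\le\alpha^3$. Two phases of peeling would then reduce it to $\alpha^2$ and to $\alpha$. We cannot afford to carry out the peeling, but we can determine its outcome on a random set of vertices, and this gives an unbiased estimate of the number of surviving edges. The variance can be large when the matching is large. We handle this by adding the terms that control the variance to the quantity being estimated.

\subsection{Related Work}

\paragraph{Comparison with \cite{Sha26}.}
The same-kind versus different-kind pattern is Shah's, and padding with dummy vertices goes back to \cite{PR07,BRR23}. Shah's proof shows that the observed core is a disjoint union of stars, which fails at our query budgets. Shah also extends that bound to the tree probe model of Azarmehr, Behnezhad, Ghafari and Sudan \cite{ABGS25}. We do not treat that model.

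\paragraph{Other related work.}
Kapralov, Mitrovi\'c, Norouzi-Fard and Tardos \cite{KMNT20} showed that a constant-factor estimate needs $m^{1-o(1)}$ uniform samples from the $m$ edges, using graphs with identical local statistics. That bound does not apply here, since our algorithms may read entire lists. Moment matching is a standard tool for lower bounds on support size \cite{RRSS09}, and our use of Chebyshev polynomials follows the idea of \cite{WY19,CDKL22}. Degree-preserving edge switches are common in query lower bounds; see \cite{ER18}. The algorithm builds on filtering by a sampled greedy matching \cite{LMSV11} and on degree peeling \cite{PR07} simulated by sampling \cite{KKS14,KMNT20}. The bound $\Ot(n^2/\alpha^4)$ also appears, in a different model, as the space needed by the dynamic streaming estimator of Assadi, Khanna and Li \cite{AKL17}.

\section{Preliminaries}

\paragraph{Graph notation and terminology.}
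We write $\mu(G)$ for the maximum matching size, $\tau(G)$ for the minimum vertex cover size, and $e(G)$ for the number of edges. Recall that $\mu\le\tau\le2\mu$. As in \cite{Sha26}, an \textbf{$\alpha$-approximation} to $\mu$ is a number in $[\mu/\alpha,\mu]$. The vertex set is known. A query asks for $\deg(v)$ or for the $i$-th neighbor of $v$, and the latter returns NULL if $i>\deg(v)$. A \textbf{non-adaptive} algorithm chooses all its queries from its random bits alone. We assume throughout that $n$ is sufficiently large.

\paragraph{Probability bounds.}
``With high probability'' means with probability $1-o(1)$, uniformly in $\alpha$ and in the queries. We use the following form of the Chernoff bound.

\begin{proposition}[see \cite{Hoe63,DP09}]\label{prop:chernoff}
Let $Z$ be a Poisson variable, a sum of independent $[0,1]$-valued variables, or the sum of a sample drawn without replacement from a list of numbers in $[0,1]$. Then $\Pr[Z\ge t]\le2^{-t}$ for all $t\ge6\,\E Z$.
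\end{proposition}

\paragraph{Polynomials.}
The Chebyshev polynomial of degree $K$ has $K$ roots in $(-1,1)$, placed symmetrically about $0$. It is bounded by $1$ in absolute value on $[-1,1]$, and alternates between $1$ and $-1$ at $K+1$ points of this interval. We also need A.~Markov's inequality.

\begin{proposition}[see \cite{BE95}]\label{prop:markov}
A real polynomial $f$ of degree at most $K$ satisfies $\max_{[0,\Delta]}|f'|\le(2K^2/\Delta)\max_{[0,\Delta]}|f|$.
\end{proposition}

\section{The Lower Bound}\label{sec:lb}

This section and the next prove Theorem~\ref{thm:lb}. Set
\begin{gather*}
\ell=\lceil\log_2n\rceil,\qquad K=\ell^3,\qquad a=\lceil50K^4\alpha\rceil,\qquad \Delta=4aK^2,\\
g=a+2K+1,\qquad N=\Big\lfloor\frac{n}{2K(g+K)}\Big\rfloor.
\end{gather*}
Note that $2g\le\Delta\le4K^2g$. We work under the constraint
\begin{equation}\label{eq:constraint}
\Delta^2\le N,
\end{equation}
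and deal with the remaining case in the proof of the theorem. The query budget is
\begin{equation}\label{eq:budget}
q=\frac{\gamma N^2}{\Delta},\qquad\text{where}\quad
\gamma=\max\Big\{\frac1\Delta,\ \frac1{K^6}\Big(\frac{\Delta^2}{N}\Big)^{1/3}\Big\}\le K^{-6}.
\end{equation}

\subsection{The Hard Instance Construction}

We begin with the two lists of weights.

\begin{lemma}\label{lem:moments}
There are numbers $y_1,\dots,y_K$ and $y_1',\dots,y_K'$ in $(0,\Delta)$ such that $\sum_iy_i=K\Delta/2$ and
\[
a+\sum_{i=1}^Ky_i^j=\sum_{i=1}^K(y_i')^j\qquad\text{for }1\le j\le K.
\]
\end{lemma}

\begin{proof}
Let $A(y)$ be the Chebyshev polynomial of degree $K$ evaluated at $2y/\Delta-1$, and let $y_1,\dots,y_K$ be its roots. They sum to $K\Delta/2$ by symmetry. Let $P(y)$ be the polynomial part of $A(y)(1-1/y)^a$. It has the same degree and leading coefficient as $A$.

Fix $y\in[0,\Delta]$. By Taylor's theorem, the polynomial part of $A(y)/y^j$ has the value $A^{(j)}(\xi)/j!$ for some $\xi\in[0,y]$. By Proposition~\ref{prop:markov}, this is at most $(2K^2/\Delta)^j=(2a)^{-j}$ in absolute value. Hence
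\[
|P(y)-A(y)|\le\sum_{j\ge1}\binom aj(2a)^{-j}\le e^{1/2}-1<1 .
\]
So $P$ alternates in sign at the $K+1$ extremal points of $A$, and has $K$ roots $y_1',\dots,y_K'$ in $(0,\Delta)$. With $z=1/y$, the definition of $P$ says that
\[
\prod_i(1-y_i'z)\equiv(1-z)^a\prod_i(1-y_iz)\pmod{z^{K+1}}.
\]
Take formal logarithms and compare the coefficients of $z^j$.
\end{proof}

\paragraph{Roles and colors.}
There are $g$ \textbf{roles}, and each role $t$ has a weight $x(t)\in[0,\Delta]$. The set $T_+$ consists of $a$ \textbf{unit} roles of weight $1$ and $K$ roles with weights $y_i$. The set $T_-$ consists of $K$ roles with weights $y_i'$. The last role, $\hub$, has weight $0$.

There are four \textbf{colors}: the signs $+$ and $-$, and $\cp$ (padding) and $\ch$ (hub). Each color $c$ has a function $w_c$ on roles, with total $\omega_c=\sum_tw_c(t)$:
\[
w_\pm(t)=x(t)\one[t\in T_\pm],\qquad
w_\cp(t)=(\Delta-x(t))\one[t\ne\hub],\qquad
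w_\ch(t)=\omega_\cp\one[t=\hub].
\]
Thus $\omega_+=\omega_-=a(1+2K^3)\le K\Delta$ and $\omega_\ch=\omega_\cp$. Put $d(t)=\sum_cw_c(t)$. Then
\begin{equation}\label{eq:deg}
d(t)=\Delta\ \text{ for }t\ne\hub,\qquad d(\hub)\le g\Delta,\qquad\sum_td(t)\le2g\Delta .
\end{equation}
Each color $c$ has a partner $\bar c$. The colors $\cp$ and $\ch$ are partners in both cases. In the yes case each sign is its own partner, and in the no case $+$ and $-$ are partners. This is the only difference between the two cases.

\paragraph{The core.}
The core has two sides $C_0$ and $C_1$, each with $Ng$ vertices. Independently on each side, assign roles $t_v$ uniformly at random, using every role exactly $N$ times. For each $u\in C_0$, $v\in C_1$ and color $c$, add an independent Poisson number of edges $uv$ with mean
\[
W_c(u,v)=\frac{w_c(t_u)\,w_{\bar c}(t_v)}{N\omega_c}.
\]
We use the same formula for $u\in C_1$ and $v\in C_0$. Then $W=\sum_cW_c$ is symmetric, and $\sum_vW(u,v)=d(t_u)$.

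\paragraph{The adjacency lists.}
Each end of each core edge picks an independent uniform \textbf{cell} in $[N]$. We say that an \textbf{overflow} occurs if more than $K$ core edges use the same cell at one vertex, or join the same pair of vertices, or use the same pair of cells in $[N]^2$. In that event the instance is the empty graph. Otherwise we build it in three steps.

\begin{enumerate}
\item Add sets $D_0,D_1$ of dummy vertices, each indexed by $[N]\times[K]$, and join $C_b$ completely to $D_b$ for $b=0,1$. The list of $v\in C_b$ is indexed by $[N]\times[K]$, and has the dummy $(i,k)$ in position $(i,k)$. The list of a dummy in $D_b$ is indexed by $C_b$, and has $v$ in position $v$.
\item At each core vertex and for each cell $i$, give the edge ends in that cell distinct uniformly random \textbf{offsets} $k\in[K]$. Each end now has its own position $(i,k)$. For each core edge $uv$, let $z\in D_0$ and $z'\in D_1$ be the dummies in its two positions. Delete $uz$ and $vz'$, and insert $uv$ and $zz'$ in the four vacated list positions. The result is a bipartite multigraph with sides $C_0\cup D_1$ and $C_1\cup D_0$, in which all multiplicities are at most $K$.
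\item In each class of parallel inserted edges, give the edges distinct uniformly random \textbf{shifts} in $\mathbb Z_K$. All other edges have shift $0$. Replace every vertex $y$ by copies $(y,j)$, $j\in\mathbb Z_K$. Replace an edge $yy'$ with $y\in C_0\cup D_1$ and shift $\sigma$ by the $K$ edges $(y,j)(y',j+\sigma)$, in the same list positions.
\end{enumerate}
This gives a simple bipartite graph with $2KN(g+K)\le n$ vertices, and we add isolated vertices to reach $n$. Call the two resulting distributions $\dyes$ and $\dno$. In the absence of overflow, the degree of every vertex is a fixed number, the same in both cases.

\subsection{Properties of the Hard Instance}

\begin{claim}\label{clm:overflow}
In both cases, with high probability there is no overflow.
\end{claim}

\begin{proof}
Given the roles, each of the polynomially many counts in the definition is Poisson. By \eqref{eq:deg} and \eqref{eq:constraint}, each has mean at most $2g\Delta/N\le1$. Apply Proposition~\ref{prop:chernoff} and a union bound.
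\end{proof}

\begin{lemma}\label{lem:gap}
Every graph from $\dno$ has $\mu\le8NK^2$. With high probability, a graph from $\dyes$ has $\mu>8NK^2\alpha$.
\end{lemma}

\begin{proof}
In the no case, no edge joins two vertices with unit roles. The copies of the other core vertices and of the dummies form a vertex cover of size $K(2N(2K+1)+2NK)\le8NK^2$.

In the yes case, consider the core edges between the $aN$ unit vertices on each side. Every unit vertex has a Poisson number of these, with mean $\nu=a/\omega_+=1/(1+2K^3)$. Their total number is Poisson with mean $aN\nu\to\infty$. The expected number of pairs of them that share an endpoint is at most $aN\nu^2=o(aN\nu)$. After deleting both edges of each such pair, with high probability a matching of size at least $aN\nu/2$ remains. Its copies form a matching of size at least $aN/(6K^2)>8NK^2\alpha$.
\end{proof}

The central statement is that the two distributions nevertheless look alike.

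\begin{lemma}\label{lem:main}
For every fixed set of at most $q$ queries, the distributions of the answers under $\dyes$ and $\dno$ are at total variation distance $o(1)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Any multiplicative estimate distinguishes the empty graph from a graph with one uniformly random edge. A set of $k$ queries touches that edge with probability at most $2k/n$, so at least $n/6$ queries are needed. If \eqref{eq:constraint} fails, then $n=\Ot(\alpha^3)$, and this already proves the theorem.

Now assume \eqref{eq:constraint}. By Lemma~\ref{lem:gap}, comparing an $\alpha$-approximation with $8NK^2$ distinguishes $\dyes$ from $\dno$ with advantage $1/3-o(1)$. By Lemma~\ref{lem:main}, an algorithm with at most $q$ queries has advantage $o(1)$ for every value of its random bits. So more than $q$ queries are needed. Since $N=\widetilde\Theta(n/\alpha)$ and $\Delta=\widetilde\Theta(\alpha)$,
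\[
q=\max\Big\{\frac{N^2}{\Delta^2},\ \frac{N^{5/3}}{K^6\Delta^{1/3}}\Big\}
=\Omt\Big(\frac{n^2}{\alpha^4}+\frac{n^{5/3}}{\alpha^2}\Big).\qedhere
\]
\end{proof}

\subsection{Limitations of the Algorithm}\label{sec:limits}

\paragraph{High-level proof plan.}
Fix the queries. We first replace the answers by a random directed graph on the core. We then give the observer some additional information, and show that with high probability this information has two structural properties. Section~\ref{sec:coupling} proves that any outcome with these properties is equally likely in the two cases.

\paragraph{The observed arcs.}
A query \textbf{touches} cell $i$ of a core vertex $v\in C_b$ if it asks for a position $(i,k)$ in the list of a copy of $v$, or for position $v$ in the list of a copy of a dummy $(i,k)\in D_b$. Each query touches at most one cell. Let $p_v$ be the fraction of the cells of $v$ that are touched. Then
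\begin{equation}\label{eq:mass}
0\le p_v\le1,\qquad\sum_vp_v\le q/N=\gamma N/\Delta .
\end{equation}
Consider the following \textbf{arc experiment}. Roles are assigned as before. For each ordered pair $u,v$ on opposite sides of the core and each color $c$, create an independent Poisson number of arcs $u\to v$, with mean $p_uW_c(u,v)$. Such an arc has color $c$ at its tail and color $\bar c$ at its head. Roles and colors are not shown to the observer.

\begin{claim}\label{clm:sim}
There is a randomized map, the same in both cases, that turns the uncolored arcs into the answers to the queries, up to total variation error $o(1)$.
\end{claim}

\begin{proof}
Call a core edge \emph{seen} if one of its ends lies in a touched cell. Given the roles, the numbers of seen edges with given endpoints $u,v$ and given cells are independent Poisson variables. The mean is $W(u,v)/N^2$ if one of the two cells is touched, and $0$ otherwise. To generate them, give each arc a uniform touched cell at its tail and a uniform cell at its head. Then discard each arc that has its tail in $C_1$ and a touched cell at its head. The resulting counts are independent and Poisson with the required means.

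Now condition on all core edges and cells, with no overflow. The answers are determined by the seen edges, their cells and offsets, and the shifts of the edges inserted for them. A uniformly random injection, restricted to a subset, is a uniformly random injection on that subset. So the offsets, and then the shifts, can be sampled correctly from the seen edges alone. The total error is at most the probability of overflow.
\end{proof}

\paragraph{Open and closed groups.}
Put $\theta=1/(\gamma\Delta)\le1$. A core vertex $v$ is \textbf{heavy} if $p_v>\theta$, and \textbf{light} otherwise. By \eqref{eq:mass}, there are at most $\gamma^2N$ heavy vertices. Let $N_0$ be the largest number of heavy vertices that have the same side and the same role.

For each side and each role, put the $N$ vertices with that role in a uniformly random order, subject to the heavy ones coming first. The $i$-th \textbf{group} on a side consists of the $i$-th vertex of every role. The first $N_0$ groups on each side are \textbf{open}, and the rest are \textbf{closed}. All vertices in closed groups are light.

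Let $\cS$ consist of the groups, as sets of vertices, together with the roles of all vertices in open groups. Its distribution is the same in both cases. Given the roles and ranks of the heavy vertices, the light vertices of each side fill the remaining (role, rank) pairs uniformly at random. Therefore:
\begin{equation}\label{eq:indep}
\text{given $\cS$, the roles in the closed groups are independent uniform bijections.}
\end{equation}
For a group $X$, define
\[
p(X)=\sum_{v\in X}p_v,\qquad
\Lambda_X=\sum_{v\in X}p_v\,d(t_v),\qquad
\lambda_X=\sum_{v\in X}p_v\,x(t_v).
\]
Call an arc \textbf{inner} if its colors are signs. Given the roles, $\Lambda_X$ is the expected number of arcs leaving $X$, and $\lambda_X$ is the expected number of inner arcs leaving $X$. Every single role $t_v$ is uniformly distributed, so \eqref{eq:deg} and \eqref{eq:mass} give
\begin{equation}\label{eq:arcs}
\E\sum_X\Lambda_X\le2\gamma N.
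\end{equation}
Since every group contains each role once, the arc experiment can be described as follows. Each vertex $u$ emits a Poisson number of arcs with tail color $c$, with mean $p_uw_c(t_u)$. Each of them picks a uniform \textbf{target} group on the other side. Inside its target, it picks the head $v$ with probability $w_{\bar c}(t_v)/\omega_{\bar c}$.

\paragraph{The transcript.}
An arc is \textbf{lonely} if its tail is not a hub, its target is closed, and no other arc has an end in its target. For a closed group $Y$, a vertex $v\in Y$ and a color $c\in\{+,-,\ch\}$, define
\begin{equation}\label{eq:b}
b_c(v)=\E\Big[e^{-\Lambda_Y}\,\frac{w_c(t_v)}{\omega_c}\ \Big|\ \cS\Big],
\qquad b(v)=\min\{b_+(v),b_\ch(v)\}.
\end{equation}
The quantity $\Lambda_Y$ depends only on which vertex of $Y$ is the hub. Given that $v$ is not the hub and given which vertex is, both $w_+(t_v)/\omega_+$ and $w_-(t_v)/\omega_-$ have mean $1/(g-1)$. Hence $b_+(v)=b_-(v)$.

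Independently, declare each lonely arc \textbf{hidden} with probability $b(v)/b_c(v)$, where $v$ is its head and $c$ is its color at the head. The \textbf{transcript} $\cT$ lists all arcs in uniformly random order, each with its tail, its head and a tag. A hidden arc has the tag ``hidden.'' Every other arc is \textbf{exposed}, and its tag says whether its tail color is $\cp$, $\ch$, or a sign. The tag never says which sign.

The \textbf{load} of a group is the number of exposed arcs that enter it, plus the number of exposed arcs that leave it with a tail color other than $\ch$. We view the exposed inner arcs as an undirected bipartite multigraph on the groups. The pair $(\cS,\cT)$ is \textbf{good} if
\begin{itemize}
\item[(G1)] every closed group has load at most $K$, and
\item[(G2)] no path of exposed inner arcs joins an open group in $C_0$ to an open group in $C_1$.
\end{itemize}

\begin{lemma}\label{lem:good}
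In both cases, $(\cS,\cT)$ is good with high probability.
\end{lemma}

We prove this in three claims. Put $\beta=K^2\gamma/g$.

\begin{claim}\label{clm:typical}
With high probability,
\[
N_0\le6\gamma^2N/g+3\ell,\qquad p(X)\le3\ell\theta\ \text{ for all closed }X,\qquad\sum_X\lambda_X\le\beta N.
\]
\end{claim}

\begin{proof}
The number of heavy vertices with a given side and role is hypergeometric with mean at most $\gamma^2N/g$. Proposition~\ref{prop:chernoff} and a union bound give the first inequality.

Given the roles and ranks of the heavy vertices, a closed group is a uniform $g$-subset of the at least $Ng/2$ light vertices on its side. So $p(X)/\theta$ is the sum of a sample without replacement from numbers in $[0,1]$. By \eqref{eq:mass}, its mean is at most $2\gamma^2\le 1$. The second inequality follows in the same way.

Finally, $\E\,x(t_v)=2\omega_+/g\le2K\Delta/g$. Hence $\E\sum_X\lambda_X\le2\beta N/K$, and Markov's inequality gives the third.
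\end{proof}

\begin{claim}\label{clm:load}
With high probability, (G1) holds.
\end{claim}

\begin{proof}
Whether an arc is lonely depends only on the emitted arcs and their targets. So we may draw in advance, for every closed group $Y$ and every $c\in\{+,-,\ch\}$, the head and the hiding coin that will be used if $Y$ receives a lonely arc with head color $c$. Call a group \emph{noisy} if it is open, or emits an arc, or has one of its three coins saying ``expose.'' None of this depends on the targets.

Let $Y$ be closed. Given $\cS$, the probability that $Y$ emits nothing and its coin for $c$ says ``expose'' is $\sum_{v\in Y}(b_c(v)-b(v))$. By \eqref{eq:b}, for each $c'\in\{+,-,\ch\}$ we have $b_{c'}(v)\le1/g$ and
\[
\sum_{v\in Y}b_{c'}(v)=\E[e^{-\Lambda_Y}\mid\cS]\ge1-\E[\Lambda_Y\mid\cS].
\]
It follows that
\[
\sum_{v\in Y}(b_c(v)-b(v))\le\sum_{v\in Y}\Big(\frac1g-b_+(v)\Big)+\sum_{v\in Y}\Big(\frac1g-b_\ch(v)\Big)\le2\,\E[\Lambda_Y\mid\cS].
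\]
So $Y$ is noisy with conditional probability at most $7\,\E[\Lambda_Y\mid\cS]$. There are at most $2\gamma^2N$ open groups. By \eqref{eq:arcs} and Markov's inequality, with high probability the number of noisy groups plus the number of arcs is at most $\ell\gamma N$.

Under Claim~\ref{clm:typical}, the number of arcs that a closed group $X$ emits from non-hub vertices is Poisson with mean at most $\Delta p(X)\le3\ell/\gamma$. With high probability it is at most $18\ell/\gamma$ for every closed $X$.

Condition on everything drawn so far, with these bounds in force. The targets are still independent and uniform. Fix a closed group $X$. The number of arcs entering $X$ has mean at most $\ell\gamma\le1$, so it is at most $3\ell$ except with probability $n^{-3}$.

Now reveal the targets one at a time, leaving the arcs from non-hub vertices of $X$ until last. Call one of these last arcs a \emph{hit} if its target is noisy or has been chosen before. Whatever the past, an arc is a hit with probability at most $\ell\gamma$. So the number of hits is dominated by a binomial variable with mean at most $18\ell^2$, and is at most $108\ell^2$ except with probability $n^{-3}$. If one of these arcs is exposed but is not a hit, then it is the first arc into its target, and a later hit has the same target. Hence at most $216\ell^2$ of them are exposed. The load of $X$ is at most $3\ell+216\ell^2\le K$. A union bound over $X$ finishes the proof.
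\end{proof}

\begin{claim}\label{clm:paths}
With high probability, (G2) holds.
\end{claim}

\begin{proof}
If $\gamma=1/\Delta$, then $\theta=1$ and there are no open groups. So assume that $\gamma$ is the second term in \eqref{eq:budget}, that is, $\gamma^3N/\Delta^2=K^{-18}$.

Condition on roles and groups satisfying Claim~\ref{clm:typical}. Since $\gamma N/g\ge N/(\Delta g)\ge1$, we have $N_0\le\beta N$. Every closed group has $\lambda_X\le\Delta p(X)\le3\ell\Delta$. Put $\varepsilon=3\ell\Delta\beta$, and note that $\beta\le\varepsilon\le K^5\gamma\le1/K$. Then
\begin{equation}\label{eq:lambda}
\sum_{X\text{ closed}}\lambda_X^k\le\varepsilon N\qquad\text{for }k=1,2.
\end{equation}
The numbers of inner arcs from $X$ to $Y$, exposed or not, are independent Poisson variables with means $\lambda_X/N$.

If (G2) fails, take a shortest violating path. Its length is odd, say $2j+1$, and its interior groups are closed. Fix the directions of its arcs. The expected number of such paths is at most $N^{-(2j+1)}$ times a product with one factor for each position on the path. That factor is $\sum_X\lambda_X^k$, where $k$ is the out-degree of the position and $X$ ranges over the groups allowed there.

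For $j=0$, the two directions contribute at most $2\beta N_0$ in total. For $j\ge1$, each of the two end positions has a factor at most $\beta N$. Split the interior into $j$ pairs of adjacent positions. In each pair some position has $k\ge1$, so by \eqref{eq:lambda} the pair contributes at most $\varepsilon N\cdot N$. Summing over lengths and directions, the expected number of paths is at most
\[
2\beta N_0+\sum_{j\ge1}2^{2j+1}\beta^2N\varepsilon^j=O(\beta N_0+\beta^2N\varepsilon).
\]
Using $1/g\le4K^2/\Delta$, we get
\[
\beta N_0\le96K^6\frac{\gamma^3N}{\Delta^2}+\varepsilon=o(1),
\qquad
\beta^2N\varepsilon\le16K^{13}\frac{\gamma^3N}{\Delta^2}=o(1).\qedhere
\]
\end{proof}

Claims~\ref{clm:load} and~\ref{clm:paths} together prove Lemma~\ref{lem:good}.

\section{The Coupling Argument}\label{sec:coupling}

\paragraph{High-level idea.}
The likelihood of a transcript is a sum over the unknown signs of its exposed inner arcs. We match the terms of this sum in the yes case with equal terms in the no case. This will prove the following statement.

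\begin{lemma}\label{lem:equal}
Every good pair $(\cS,\cT)$ has the same probability in the yes case and the no case.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
By Lemmas~\ref{lem:good} and~\ref{lem:equal}, the two distributions of $(\cS,\cT)$ agree pointwise on a set of probability $1-o(1)$. So they are at total variation distance $o(1)$. The transcript determines the uncolored arcs, and Claim~\ref{clm:sim} completes the proof.
\end{proof}

\subsection{Exchanging Signs in One Group}

\begin{claim}\label{clm:flip}
Let $t$ be a uniformly random bijection from a set of $g-1$ vertices to $T_+\cup T_-$. Let $v_1,\dots,v_k$ be vertices of this set, not necessarily distinct, with $k\le K$. Let $c_1,\dots,c_k\in\{+,-,\cp\}$. Then $\E\prod_iw_{c_i}(t_{v_i})$ is unchanged if every sign among the $c_i$ is reversed.
\end{claim}

\begin{proof}
On these roles $w_\cp=\Delta-w_+-w_-$, which is symmetric in the two signs. After expanding, we may assume that all $c_i$ are signs. Collect the factors by vertex into monomials $f_1,\dots,f_r$ in $w_+$ and $w_-$. Up to a normalization that depends only on $r$ and $g$, the expectation is the sum of $f_1(t_1)\cdots f_r(t_r)$ over distinct roles $t_1,\dots,t_r$.

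By inclusion--exclusion over the set partitions of $[r]$, this sum is a linear combination of products of the quantities
\[
m_{i,j}=\sum_tw_+(t)^iw_-(t)^j,\qquad1\le i+j\le K,
\]
with coefficients that depend only on the partition. Reversing the signs replaces each $m_{i,j}$ by $m_{j,i}$. If $i,j\ge1$, both vanish, because $w_+$ and $w_-$ have disjoint supports. Otherwise they are equal by Lemma~\ref{lem:moments}.
\end{proof}

\subsection{Exchanging Signs in Each Component}

\begin{proof}[Proof of Lemma~\ref{lem:equal}]
Since $\cS$ has the same distribution in both cases, it suffices to compare $\Pr[\cT\mid\cS]$. Loneliness can be read off from $(\cS,\cT)$. We may assume that every hidden arc is lonely, since otherwise both probabilities vanish.

Given the roles, the probability of a particular list of $M$ colored arcs is
\[
\frac1{M!}\prod_Xe^{-\Lambda_X}\prod_{\text{arcs }u\to v}\frac{p_u\,w_c(t_u)\,w_{\bar c}(t_v)}{N\omega_c},
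\]
where $c$ denotes the tail color of the arc. To obtain $\Pr[\cT\mid\cS]$, we multiply by the probabilities of the hiding coins, sum over the colors consistent with the tags, and average over the roles. By \eqref{eq:indep}, the average is taken independently in each group.

\emph{Hidden arcs.} Let $u\to v$ be hidden, with target $Y$. No other arc has an end in $Y$. So the roles of $Y$ appear only in the factor $e^{-\Lambda_Y}w_{\bar c}(t_v)/\omega_c$, whose average is $b_{\bar c}(v)$. The coin contributes $b(v)/b_{\bar c}(v)$. Summing over the tail color, the arc and its target together contribute
\[
\frac{p_ub(v)}N\sum_{c\in\{+,-,\cp\}}w_c(t_u)=\frac{p_ub(v)\Delta}{N}\,\one[t_u\ne\hub].
\]
This is the same in both cases.

\emph{Exposed arcs.} The only unknown colors of exposed arcs are the signs. A \emph{signing} $\chi$ assigns a sign to both ends of every exposed inner arc. The two signs of an arc must be equal in the yes case and opposite in the no case. We obtain
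\begin{equation}\label{eq:likelihood}
\Pr[\cT\mid\cS]=\Gamma\sum_\chi\prod_XF_X(\chi),
\end{equation}
where $X$ ranges over the groups that are not targets of hidden arcs, and
\[
F_X(\chi)=\E\Bigg[e^{-\Lambda_X}
\prod_{\substack{\text{hidden arcs}\\\text{with tail }u\in X}}\one[t_u\ne\hub]
\prod_{\substack{\text{ends of exposed arcs}\\\text{at }v\in X,\text{ with color }c}}w_c(t_v)\ \Bigg|\ \cS\Bigg].
\]
The factor $\Gamma$ collects $1/M!$, the terms $p_ub(v)\Delta/N$ of hidden arcs, the terms $p_u/(N\omega_c)$ of exposed arcs, and the terms $1-b(v)/b_{\bar c}(v)$ of exposed lonely arcs. Since $\omega_+=\omega_-$ and $b_+=b_-$, it depends neither on $\chi$ nor on the case.

\emph{Matching the terms.} If $X$ is closed, then $F_X(\chi)$ is unchanged when all signs at $X$ are reversed. To see this, condition on which vertex of $X$ is the hub. This fixes $\Lambda_X$, the indicators, and all factors $w_\ch$. By (G1), at most $K$ factors remain, each of the form $w_+$, $w_-$ or $w_\cp$. If one of them is evaluated at the hub, the product vanishes for either choice of signs. Otherwise Claim~\ref{clm:flip} applies.

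By (G2), each component of the multigraph of exposed inner arcs has a side on which all its groups are closed. Choose such a side in each component, depending only on $(\cS,\cT)$, and reverse all signs at its groups. Exactly one end of every exposed inner arc changes sign. This is a bijection from the signings of the yes case to those of the no case, and it preserves every $F_X$. So \eqref{eq:likelihood} has the same value in both cases.
\end{proof}

\section{The Algorithm}\label{sec:alg}

This section proves Theorem~\ref{thm:ub}. Its notation is independent of Sections~\ref{sec:lb} and~\ref{sec:coupling}. Put $L=\lceil10\ln n\rceil$. The main step is a tester for a single scale.

\begin{lemma}\label{lem:tester}
There is an absolute constant $C\ge1$ with the following property. Let $a\ge1$ be a power of two, and let $s$ be an integer with $a^2\le s\le n$. There is a non-adaptive algorithm that accepts if $\tau(G)\le s$ and rejects if $\tau(G)\ge CLas$, in each case with probability at least $0.9$. Its query complexity and running time are
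\[
\Ot\big(n+ns/a^3+ns^{2/3}/a^{4/3}\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
If $\alpha<4CL$, read the whole graph, which costs $O(n^2)=\Ot(n^2/\alpha^4)$ queries. Compute the answer exactly, or by the greedy algorithm if $\alpha\ge2$.

Otherwise, let $a$ be the largest power of two with $4CLa\le\alpha$. Query all degrees. For every power of two $s$ with $1\le s\le n/a$, run the tester with parameters $s$ and $a_s$, where $a_s$ is the largest power of two that is at most $\min\{a,\sqrt s\}$. Take the majority of $O(\log n)$ independent runs at each scale, so that all scales meet their guarantees with probability at least $1-1/n$. A scale with $s\ge a^2$ costs $\Ot(n+n^2/a^4+n^{5/3}/a^2)$. A scale with $s<a^2$ has $a_s>\sqrt s/2$ and costs $\Ot(n)$.

If the graph has no edge, output $0$. If it has an edge and no scale rejects, output $1$. This is valid because the scale $s=1$ shows that $\tau<CLa$. Otherwise let $s$ be the largest scale that rejects, and output $s/2$. Then $\tau>s$, so $\mu>s/2$. Either the scale $2s$ accepts, or $2s>n/a$. In both cases $\mu\le\tau<2CLas\le\alpha s/2$.
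\end{proof}

We now prove Lemma~\ref{lem:tester}. Let $\rho$ be the smallest number of the form $2^{-i}$ that is at least $\max\{a^{-3},(a^4s)^{-1/3}\}$. Since $a^2\le s$, we have $\rho\le a^{-2}$. Define
\[
\kappa=\rho a^2\in[1/a,1],\qquad r^*=\frac1{a\kappa}\le1,\qquad M=\frac1{a\kappa\rho^2}=\frac1{a^3\rho^3}\le as .
\]
An \textbf{$r$-sample} of a vertex selects each of the first $s$ positions of its list independently with probability $r$. If the vertex has degree at most $s$, the sample contains each neighbor independently with probability $r$. All samples below are independent, and their positions are drawn in advance for all vertices. Only some of the samples are actually queried.

\subsection{Reducing the Degrees}

Query all degrees. A vertex of degree greater than $s$ belongs to every vertex cover of size at most $s$. If there are more than $s$ such vertices, reject. Otherwise delete them.

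Query a $\rho$-sample of every vertex. Go through the remaining vertices in a fixed order, and match each unmatched vertex to a remaining unmatched neighbor in its sample, if there is one. If this matching has more than $s$ edges, reject. Otherwise delete the matched vertices as well.

Neither rejection happens when $\tau(G)\le s$. Let $H$ be the induced subgraph that remains. The algorithm knows its vertex set, and
\begin{equation}\label{eq:H}
\tau(G)-3s\le\tau(H)\le\tau(G).
\end{equation}
A vertex with more than $L/\rho$ unmatched neighbors at its turn stays unmatched with probability at most $e^{-L}$. So with high probability $H$ has maximum degree at most $L/\rho$. We write $d_v$ for the degree of $v$ in $H$, and $u\sim v$ for adjacency in $H$.

\subsection{The Peeling Process}

The following process is defined on all of $H$, although the algorithm will see only part of it. Every vertex takes a sequence of \textbf{tests}, each with its own sample.
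\begin{itemize}
\item \textbf{Phase 1} has one test for each rate $r=\rho,2\rho,4\rho,\dots,a^{-2}$. The test \emph{fires} at $v$ if its $r$-sample contains a vertex of $H$. Let $R_1$ be the set of vertices of $H$ at which one of these tests fires, and let $H_1=H-R_1$.
\item Let $S$ contain each vertex independently with probability $\kappa$. \textbf{Phase 2} has one test for each rate $r=a^{-2},2a^{-2},4a^{-2},\dots,r^*$. The test fires at $v$ if its $r$-sample contains a vertex of $S\cap V(H_1)$. Let $R_2$ be the set of vertices of $H_1$ at which one of these tests fires.
\end{itemize}
Put $R=R_1\cup R_2$. For $v\in R$, let $r_v$ be the rate of the first test that fires at $v$. Order $R$ by this first test, breaking ties by vertex name, and place the other vertices of $H$ after $R$. We denote the order by $\prec$. If $u\prec v$ and $v\in R$, then $r_u\le r_v$. For $v\in V(H_1)$, let $x_v$ be its degree in $H_1$.

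\begin{claim}\label{clm:degrees}
With high probability, all vertices $v$ of $H$ satisfy
\[
\begin{array}{ll}
d_v\le2L/r_v\ \text{ if }v\in R_1,&\qquad d_v\le La^2\ \text{ if }v\notin R_1,\\[2pt]
x_v\le2L/(\kappa r_v)\ \text{ if }v\in R_2,&\qquad x_v\le La\ \text{ if }v\notin R.
\end{array}
\]
\end{claim}

\begin{proof}
Given $H$, a Phase~1 test of rate $r$ fails to fire at $v$ with probability at most $e^{-rd_v}$. Given $H$ and $R_1$, a Phase~2 test fails to fire at $v\notin R_1$ with probability at most $e^{-\kappa rx_v}$. By a union bound, with high probability every such failure has $rd_v\le L$ or $\kappa rx_v\le L$, respectively.

For $v\notin R_1$ and for $v\notin R$, apply this to the last test of the corresponding phase. For $v\in R$, apply it to the test just before the first one that fires, provided that test is in the same phase. If $v$ is removed by the first test of a phase, use $d_v\le L/\rho$ in Phase~1 and $x_v\le d_v\le La^2$ in Phase~2.
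\end{proof}

For $v\in R$, let $f_v$ be the number of neighbors $u$ with $v\prec u$, and define
\[
\psi_v=\sum_{u\in R,\ u\sim v}\min\{r_u,r_v\},\qquad\Psi=\frac12\sum_{v\in R}\psi_v .
\]
Under Claim~\ref{clm:degrees}, every $v\in R$ satisfies
\begin{equation}\label{eq:local}
f_vr_v\le2L/\kappa,\qquad\psi_v\le3L/\kappa .
\end{equation}
Indeed, for $v\in R_1$ both left sides are at most $d_vr_v$. For $v\in R_2$ we have $f_v\le x_v$ and $\psi_v\le d_va^{-2}+x_vr_v$. Also, $\sum_{v\in R}f_v=e(H)-e(H-R)$.

The quantity that we estimate is
\[
\Phi=|R|+e(H-R)+a\rho\,e(H)+a\kappa\Psi .
\]
Its first two terms bound the vertex cover size. The last two will pay for the variance of the estimator.

\begin{claim}\label{clm:potential}
With probability at least $0.97$, the bounds \eqref{eq:local} hold and $\tau(H)\le\Phi\le805La\,\tau(H)$.
\end{claim}

\begin{proof}
The set $R$, together with one endpoint of every edge of $H-R$, covers $H$. This gives the lower bound.

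For the upper bound, write $\tau=\tau(H)$ and charge each edge to an endpoint in a minimum vertex cover. The degree bounds and \eqref{eq:local} give
\[
e(H)\le L\tau/\rho,\qquad e(H_1)\le La^2\tau,\qquad e(H-R)\le La\tau,\qquad\Psi\le3L\tau/\kappa .
\]
The rates in each phase sum to at most twice the last one. Therefore
\[
\E[\,|R_1|\mid H]\le4e(H)/a^2,\qquad\E[\,|R_2|\mid H,R_1]\le4\kappa r^*e(H_1)=4e(H_1)/a .
\]
With probability at least $0.98$, neither size exceeds $100$ times its bound here. Since $\rho\ge a^{-3}$, each of $|R_1|$ and $|R_2|$ is then at most $400La\tau$. Adding the terms proves the claim.
\end{proof}

\subsection{The Estimator}

\begin{algo}\label{alg:tester}
The tester makes the following queries, all in one batch.
\begin{enumerate}
\item Query the degrees and the $\rho$-samples that define $H$, and a second $\rho$-sample of every vertex.
\item Query all Phase~1 samples of the vertices in $S$.
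\item For every vertex $v$ and every test, of rate $r$, toss two independent coins that each succeed with probability $\rho/r$. If either succeeds, query the samples of $v$ for this test and all earlier tests, and one \emph{extra} $r$-sample of $v$.
\end{enumerate}
Unless it has rejected while computing $H$, it computes the estimate $\widehat\Phi$ in \eqref{eq:estimator}. It accepts if and only if $\widehat\Phi\le C'Las$, for a large absolute constant $C'$.
\end{algo}

\paragraph{Queries and running time.}
Step~2 costs at most $2\kappa a^{-2}s=2\rho s$ queries per vertex in expectation. In Step~3, the rates up to and including a test of rate $r$ sum to at most $4r$. So each vertex and test costs $O(\rho s)$ in expectation. The expected total is $O(n+n\rho s\log n)$, as required. We abort if the number of selected queries exceeds $100$ times this bound, which happens with probability at most $0.01$. Selecting the queries and processing their answers takes time nearly linear in their number.

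\paragraph{Definition of the estimate.}
Let $\widehat e$ be $1/(2\rho)$ times the number of entries, in the second $\rho$-samples of the vertices of $H$, that belong to $H$. Then $\E\,\widehat e=e(H)$ and $\Var\widehat e\le e(H)/\rho$.

For $v\in R$, put $\pi_v=\rho/r_v$, and consider the two coins and the extra sample of the first test that fires at $v$. Let $X_v$ be $1/\pi_v$ if the first coin succeeds, and $0$ otherwise. Define $Y_v$ in the same way from the second coin. For $u\sim v$, let $Z_{vu}$ be $1/r_v$ if the extra sample of $v$ contains $u$, and $0$ otherwise. Given $H$ and the peeling process, all these variables are independent and have mean $1$. Set
\begin{equation}\label{eq:estimator}
\widehat\Phi=(1+a\rho)\,\widehat e+\sum_{v\in R}X_v\Big(1+\sum_{u\sim v}Z_{vu}\,y_{vu}\Big),
\qquad
y_{vu}=\begin{cases}(1+a\kappa r_u)Y_u-1&\text{if }u\prec v,\\-1&\text{otherwise.}\end{cases}
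\end{equation}
The algorithm can compute this. Step~2 determines $S\cap V(H_1)$, so the outcome of every queried test is known. For each successful coin, Step~3 shows whether its test is the first to fire at that vertex. So the algorithm knows all vertices with $X_v\ne0$ or $Y_v\ne0$, along with their rates and their order. For every other neighbor $u$ we have $y_{vu}=-1$, whether or not $u\prec v$.

\begin{claim}\label{clm:variance}
Fix $H$ and an outcome of the peeling process that satisfies \eqref{eq:local}. Then $\E\,\widehat\Phi=\Phi$ and $\Var\widehat\Phi=O(Las\,\Phi)$.
\end{claim}

\begin{proof}
For $v\in R$, let $B_v=1+\sum_{u\sim v}y_{vu}$. Then
\[
\E B_v=1-f_v+a\kappa\sum_{u\sim v,\ u\prec v}r_u,\qquad\text{so}\qquad|\E B_v|\le1+f_v+a\kappa\psi_v .
\]
Summing over $R$ gives $\sum_v\E B_v=|R|-e(H)+e(H-R)+a\kappa\Psi$. Hence $\E\,\widehat\Phi=\Phi$.

Let $U$ be the sum over $v$ in \eqref{eq:estimator}. It is independent of $\widehat e$. We split its variance by conditioning on $Y=(Y_u)_{u\in R}$. The conditional mean $\sum_vB_v$ is an affine function of $Y$. Since $a\kappa r_u\le1$, the coefficient of $Y_u$ is at most $2f_u$. Thus
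\[
\Var\E[U\mid Y]\le4\sum_{u\in R}f_u^2/\pi_u .
\]
Given $Y$, the terms of $U$ are independent, so
\[
\Var(U\mid Y)\le\sum_{v\in R}\frac1{\pi_v}\Big(B_v^2+\frac1{r_v}\sum_{u\sim v}y_{vu}^2\Big).
\]
For fixed $v$ the variables $y_{vu}$ are independent, so $\E B_v^2\le(\E B_v)^2+\sum_{u\sim v}\E y_{vu}^2$. Moreover, $\E y_{vu}^2\le1+4r_u/\rho$ if $u\prec v$, and $y_{vu}^2=1$ otherwise. Summed over all $v\in R$ and $u\sim v$, these second moments total at most $2e(H)+4\Psi/\rho$. Using $1/\pi_v\le1/(\pi_vr_v)=1/\rho$, we conclude that
\[
\Var\widehat\Phi=O\Big(\sum_{v\in R}\frac{1+f_v^2+(a\kappa\psi_v)^2}{\pi_v}+\frac{e(H)}\rho+\frac\Psi{\rho^2}\Big).
\]
We compare each term with a term of $\Phi$. From \eqref{eq:local}, $1/\pi_v\le r^*/\rho=\rho M$ and $a\rho\le1$, we get
\begin{gather*}
\sum_v\frac1{\pi_v}\le M|R|,\qquad
\sum_v\frac{f_v^2}{\pi_v}\le\frac{2L}{\kappa\rho}\,e(H)=2LM\cdot a\rho\,e(H),\\
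\sum_v\frac{(a\kappa\psi_v)^2}{\pi_v}\le3La\cdot\rho M\cdot2a\kappa\Psi\le6LM\cdot a\kappa\Psi,\\
\frac{e(H)}\rho\le M\cdot a\rho\,e(H),\qquad\frac\Psi{\rho^2}=M\cdot a\kappa\Psi .
\end{gather*}
So $\Var\widehat\Phi=O(LM\Phi)$, and $M\le as$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tester}]
By Claim~\ref{clm:variance} and Chebyshev's inequality, with conditional probability at least $0.99$,
\[
|\widehat\Phi-\Phi|=O\big(\sqrt{Las\,\Phi}\big)\le\Phi/2+O(Las).
\]
Together with Claim~\ref{clm:potential} and the limit on the number of queries, the total failure probability is less than $0.1$.

If $\tau(G)\le s$, there is no early rejection and $\Phi\le805Las$. So $\widehat\Phi\le C'Las$ when $C'$ is large enough. If $\tau(G)\ge CLas$ and there is no early rejection, then \eqref{eq:H} gives $\Phi\ge CLas-3s$. So $\widehat\Phi>C'Las$ when $C$ is large enough in terms of $C'$.
\end{proof}

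\section{Open Problems}

Theorems~\ref{thm:lb} and~\ref{thm:ub} settle the non-adaptive query complexity up to polylogarithmic factors. Three related questions remain.

\begin{enumerate}
\item \textbf{Logarithmic factors.} We have not optimized the powers of $\log n$. Does a constant-factor approximation need $\Omega(n^2)$ non-adaptive queries?
\item \textbf{Tree probes and more rounds.} Does Theorem~\ref{thm:lb} hold in the tree probe model of \cite{ABGS25}? There the bound of \cite{Sha26} remains the best that we know. Shah's question about algorithms with a few rounds of queries is also still open.
\item \textbf{Fewer than $n$ queries.} The term $n$ in our bound comes from detecting a single edge. What is the trade-off for $\alpha>n^{1/3}$ if an additive error is allowed?
\end{enumerate}

\end{document}
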